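\documentclass{article}
\title{Cores in Yetter-Drinfel'd Hopf Algebras via Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{pf}{Proof}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Kashina and Sommerh\"auser that the core of a group-like element in a cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over a finite abelian group need not be completely trivial. All of their examples are obtained at once by twisting the group ring of the cyclic group of order~$8$ with its automorphisms.
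\end{abstract}

\section*{Introduction}
To each group-like element of a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over a finite abelian group, Y.~Sommerh\"auser attached a subalgebra called its core (cf.~\cite{SoTriv}). A group of prime order acts and coacts trivially on every core (cf.~\cite{SoYp}). Y.~Kashina and Y.~Sommerh\"auser showed in~\cite{KS1} that this fails for $\Z_2 \times \Z_2$. They found two families of eight-dimensional examples, one commutative and one noncommutative, each parametrized by a fourth root of unity~$\zeta$. These examples are not ordinary Hopf algebras. They contain a core that is an ordinary Hopf algebra, but on which both the action and the coaction are nontrivial. The examples were studied further in~\cite{KS2} and~\cite{KS3}.

In~\cite{KS1}, each family is given by generators and relations. One must therefore establish the dimension, and show that the action and the coproduct respect the relations. For the coproduct, this takes a long expansion in the twisted tensor square, once for each family. The antipode and the core are then obtained from multiplication tables.

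Here we prove the same result, for the same eight algebras, without using a presentation. We start from the group ring of~$\Z_8$, on which the Klein four-group acts as the automorphism group of~$\Z_8$, and we define a new product and a new coproduct by closed formulas. The dimension and the equivariance are then evident. The key observation, made in Section~\ref{Sec:Prelim}, is that the quasisymmetry takes pure tensors to pure tensors as soon as both factors are eigenvectors for one particular group element. In Section~\ref{Sec:Examp}, this reduces the bialgebra axiom, for both families and all~$\zeta$, to a single comparison of exponents. In Section~\ref{Sec:Cores}, we read off the core from the formula for the product and state the result as Theorem~\ref{Main}.

The examples themselves, the bicharacter that defines their coaction, and the idea of deducing coassociativity and the antipode from a basis of group-like elements are due to~\cite{KS1}, where the elements $1 \pm z$ below also occur in the computations. Our formulas are modelled on the cocycle twists of M.~Scheunert (cf.~\cite{Sch}; see \cite{AS}, Sec.~2.4 for Yetter-Drinfel'd Hopf algebras), the twisted graded algebras of J.~J.~Zhang (cf.~\cite{Z}), and the graded twisting of J.~Bichon, S.~Neshveyev, and M.~Yamashita (cf.~\cite{BNY}). Paragraph~\ref{Origin} explains the connection. The proof uses no result from these articles; from~\cite{KS1} and~\cite{SoTriv} it needs only definitions.

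Throughout, the base field~$K$ contains a primitive fourth root of unity~$\iota$, so that its characteristic is not~$2$, and $\zeta \in K$ is any element with $\zeta^4 = 1$. For $i,j \in \{0,1\}$, we write $i \oplus j := i + j - 2ij$ for their sum modulo~$2$. Statements carry the number of the paragraph that contains them.

\section{Preliminaries} \label{Sec:Prelim}
\subsection[Yetter-Drinfel'd Hopf algebras]{} \label{YetDrinf}
In this section, $G$ is a finite abelian group, written multiplicatively. A Yetter-Drinfel'd module over~$K[G]$ is a $G$-module~$V$ together with a decomposition $V = \bigoplus_{g \in G} V_g$ into submodules (cf.~\cite{M}, \S~10.6). For $v \in V_g$, the coaction and the quasisymmetry are given by
\[\delta(v) = g \ot v \qquad \qquad \sigma(v \ot w) = g.w \ot v\]
A Yetter-Drinfel'd Hopf algebra is a Hopf algebra~$A$ in the category of these modules. Thus its structure maps are $G$-linear and colinear, and its coproduct is an algebra homomorphism to~$A \hot A$, the space $A \ot A$ with the product $(\mu_A \ot \mu_A) \circ (\id \ot \, \sigma \ot \id)$. Following~\cite{KS1}, Def.~1.2, we call~$A$ trivial if~$\sigma$ is the flip on~$A \ot A$, and completely trivial if $g.a = a$ and $\delta(a) = 1 \ot a$ for all $g \in G$ and $a \in A$.

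\subsection[The quasisymmetry]{} \label{Quasisym}
From now on, $G = \{g_1, g_2, g_3, g_4\}$ is the Klein four-group, with unit element~$g_1$. On every $G$-module, we denote the action of~$g_2$ by~$\phi$ and the action of~$g_3$ by~$\phi'$. As in~\cite{KS1}, Par.~2.2, we use the symmetric bicharacter $\theta \colon G \times G \to \{\pm 1\}$ determined by
\[\theta(g_2^r g_3^s, g_2) = \zeta^{2r} (-1)^s \qquad \qquad \theta(g_2^r g_3^s, g_3) = (-1)^r\]
These formulas show that $g \mapsto \theta(g,\cdot)$ is an isomorphism from~$G$ to its character group. Every $G$-module~$V$ is therefore the direct sum of the spaces
\[V_g := \{v \in V \mid h.v = \theta(g,h) v \text{ for all } h \in G\}\]
and becomes a Yetter-Drinfel'd module in this way. This construction respects tensor products and the trivial module, and it makes every $G$-linear map colinear.

We say that $v \in V$ has parity $p \in \{0,1\}$ if $\phi'(v) = (-1)^p v$.
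\begin{lem}
If $v$ has parity~$p$ and $w$ has parity~$q$, then
\[\sigma(v \ot w) = \zeta^{2pq} \, \phi^p(w) \ot \phi^q(v)\]
\end{lem}
\begin{pf}
By linearity, we may assume that $0 \neq v \in V_g$, where $g = g_2^r g_3^s$ with $r,s \in \{0,1\}$. Then $r = p$ and $\phi(v) = \zeta^{2p} (-1)^s v$. Both sides are therefore equal to $(-1)^{sq} \phi^p(w) \ot v$.
\qed
\end{pf}

\section{The examples} \label{Sec:Examp}
\subsection[The module structure]{} \label{Module}
In this section, we fix $\nu \in \{1,2\}$, which will be the number of the family. Let
\[L := K[t]/(t^8 - 1) \qquad \qquad x := t^2 \qquad \qquad z := t^4\]
and let $C := \Span(1, x, x^2, x^3)$. We call the eight powers of~$t$ monomials, and say that the elements of~$Ct^m$ have degree~$m$, for $m \in \{0,1\}$. The elements $e_0 := \frac{1}{2}(1+z)$ and $e_1 := \frac{1}{2}(1-z)$ are orthogonal idempotents with sum~$1$, and $e_i z = (-1)^i e_i$.

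The group~$G$ acts on~$L$ by algebra automorphisms via
\[\phi(t) := t^{-1} \qquad \qquad \phi'(t) := t^5\]
This action permutes the monomials, preserves degrees, and fixes~$z$, $e_0$, and~$e_1$. It is simply transitive on $\{t, t^3, t^5, t^7\}$. If $a$ has degree~$m$, then $\phi'(a) = z^m a$, so that $e_i a$ has parity~$im$.

\begin{defn}
Let $A$ be the $G$-module~$L$, viewed as a Yetter-Drinfel'd module as in Paragraph~\ref{Quasisym}. For monomials~$a$ and~$b$ of degrees~$m$ and~$n$, we put
\[a * b := \sum_{i=0}^1 \zeta^{imn} \, e_i \, a \, \phi^{(i+\nu)m}(b) \qquad \qquad
\Delta(a) := \sum_{i=0}^1 e_i a \ot \phi^{i(m+1)}(a)\]
as well as $\varepsilon(a) := 1$, and we extend these maps linearly.
\end{defn}

All three maps are $G$-linear, because $G$ is abelian and has the properties just listed. They are therefore also colinear. The formula for $a * b$ holds for arbitrary elements of degrees~$m$ and~$n$, and $a * b$ has degree $m \oplus n$. In the sequel, juxtaposition and powers always refer to the original products of~$L$ and~$L \ot L$, while $*$ denotes the products of~$A$ and~$A \hot A$.

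\subsection[The algebra structure]{} \label{Alg}
We begin with the product.
\begin{prop}
$A$ is an associative algebra with unit element~$1$, and $\varepsilon$ is an algebra homomorphism.
\end{prop}
\begin{pf}
Clearly $1 * a = a = a * 1$. Let $a$, $b$, and~$c$ have degrees $m$, $n$, and~$l$. Fix~$i$ and put $\psi := \phi^{i+\nu}$. Then $e_i ((a*b)*c)$ and $e_i(a*(b*c))$ arise from $e_i \, a \, \psi^m(b) \, \psi^{m+n}(c)$ by multiplication with the powers of~$\zeta^i$ whose exponents are
\[mn + (m \oplus n) l \qquad \text{and} \qquad nl + m (n \oplus l)\]
respectively. Both exponents are equal to $mn + ml + nl - 2mnl$. Finally, $\varepsilon$ is a $\phi$-invariant character of~$L$ with $\varepsilon(e_0) = 1$ and $\varepsilon(e_1) = 0$, so that $\varepsilon(a*b) = \varepsilon(a) \varepsilon(b)$.
\qed
\end{pf}

The definition also shows that $c * a = ca$ for $c \in C$ and that $a * e_i = e_i a$. Hence $C$ is a subalgebra that retains its original product, and $A$ is the direct sum of the $G$-stable ideals $e_0 A$ and $e_1 A$.

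\subsection[The bialgebra axiom]{} \label{Bialg}
For $u \in A \ot A$, we write $u_{ij} := (e_i \ot e_j) u$. Since the ideals $e_0 A$ and $e_1 A$ are $G$-stable and annihilate each other, we have $(u * v)_{ij} = u_{ij} * v_{ij}$ in~$A \hot A$. For a monomial~$a$ of degree~$m$, we have
\begin{equation} \label{Comp}
\Delta(a)_{ij} = e_i a \ot e_j \phi^{i(m+1)}(a)
\end{equation}
Moreover, $\Delta(za) = (z \ot z) \Delta(a)$, and $z \ot z$ acts on $e_i A \ot e_j A$ by~$(-1)^{i+j}$. Therefore
\begin{equation} \label{Idem}
\Delta(e_k a)_{ij} =
\begin{cases}
\Delta(a)_{ij} & \text{if } k = i \oplus j \\
0 & \text{otherwise}
\end{cases}
\end{equation}

\begin{prop}
$\Delta \colon A \to A \hot A$ is an algebra homomorphism.
\end{prop}
\begin{pf}
We have $\Delta(1) = 1 \ot 1$. Let $a$ and~$b$ be monomials of degrees~$m$ and~$n$. Fix $i,j \in \{0,1\}$, put $k := i \oplus j$, and consider the monomial $c := a \, \phi^{(k+\nu)m}(b)$, which has degree $m \oplus n$. By Equation~(\ref{Idem}), we have
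\[\Delta(a * b)_{ij} = \zeta^{kmn} \Delta(c)_{ij}\]
In the product $\Delta(a)_{ij} * \Delta(b)_{ij}$, the two inner tensor factors have parities~$jm$ and~$in$. Equation~(\ref{Comp}) and Lemma~\ref{Quasisym} therefore give
\begin{align*}
\Delta(a)_{ij} * \Delta(b)_{ij}
&= \zeta^{2ijmn} \, \big(e_i a * \phi^{jm}(b)\big) \ot \big(e_j \phi^{i(m+n+1)}(a) * \phi^{i(n+1)}(b)\big) \\
&= \zeta^{(2ij+i+j)mn} \, e_i \, a \, \phi^{(i+j+\nu)m}(b) \\
&\qquad \qquad \ot e_j \, \phi^{i(m+n+1)}(a) \, \phi^{(j+\nu)m + i(n+1)}(b) \\
&= \zeta^{kmn} \, e_i c \ot e_j \phi^{i(m+n+1)}(c)
\end{align*}
In the last step, we have used $\zeta^4 = 1$ and $\phi^2 = \id$, together with the congruences
\begin{align*}
2ij + i + j &\equiv k \pmod 4 \\
(j+\nu)m + i(n+1) &\equiv i(m+n+1) + (k+\nu)m \pmod 2
\end{align*}
By Equation~(\ref{Comp}), the result is again $\zeta^{kmn} \Delta(c)_{ij}$.
\qed
\end{pf}

\subsection[Group-like elements and the antipode]{} \label{Groupl}
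The element $\omega := (e_0 + \iota e_1) x$ satisfies
\[e_i \omega = \iota^i e_i x \qquad \quad \omega^2 = 1 \qquad \quad
\phi(\omega) = z \omega \qquad \quad \phi'(\omega) = \omega\]
The first equation shows that $\Span(\omega, z\omega) = \Span(x, zx)$. Consequently, $P := \{1, z, \omega, z\omega\}$ is a basis of~$C$, and it is a Klein four-group under multiplication. The set $B := P \cup \{t, t^3, t^5, t^7\}$ is a basis of~$A$ that is permuted by~$G$.

\begin{prop}
The elements of~$B$ are group-like, and $A$ is a Yetter-Drinfel'd Hopf algebra over~$K[G]$.
\end{prop}
\begin{pf}
The map~$\varepsilon$ takes the value~$1$ on~$B$. For the monomials~$a$ in~$B$, we have $\Delta(a) = a \ot a$ by definition, since they have degree~$1$ or are fixed by~$\phi$. As $\phi(x) = zx$, Equations~(\ref{Comp}) and~(\ref{Idem}) yield
\[\Delta(\omega)_{ij} = \iota^{i \oplus j} (-1)^{ij} \, e_i x \ot e_j x
= \iota^{i+j} \, e_i x \ot e_j x = (\omega \ot \omega)_{ij}\]
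So $\omega$ is group-like, and so is $z\omega = \phi(\omega)$. It follows that $\Delta$ is coassociative with counit~$\varepsilon$.

The elements of~$P$ are their own inverses. For monomials~$a$ and~$b$ of degree~$1$, the product
\begin{equation} \label{OddProd}
a * b = e_0 \, a \, \phi^{\nu}(b) + \zeta e_1 \, a \, \phi^{\nu+1}(b)
\end{equation}
is invertible in~$C$. In particular, $a * a$ is invertible, so that $a$ is invertible in~$A$, with an inverse of degree~$1$. The linear map~$S$ that sends each element of~$B$ to its inverse in~$A$ is thus an antipode. It is $G$-linear, and hence colinear, because $G$ acts by algebra automorphisms that permute~$B$.
\qed
\end{pf}

\subsection[Generators and relations]{} \label{Pres}
The construction is now complete. To compare it with~\cite{KS1}, put $y := t$. The elements $x^r$ and $x^r * y$, for $r = 0,1,2,3$, are the eight monomials. Since $e_0 \phi(c) = e_0 c$ for $c \in C$, we have $y * c = \phi^{\nu+1}(c) * y$. Together with Equation~(\ref{OddProd}), this gives $x^4 = 1$ and
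\begin{align*}
x * y &= y * x & y * y &= e_0 + \zeta e_1 x = \tfrac{1}{2}(1 + \zeta x + x^2 - \zeta x^3) && \text{if } \nu = 1 \\
x * y &= y * x^3 & y * y &= e_0 x + \zeta e_1 = \tfrac{1}{2}(\zeta + x - \zeta x^2 + x^3) && \text{if } \nu = 2
\end{align*}
These relations are defining, because the algebra that they present has dimension at most~$8$. They are the relations of~\cite{KS1}, Par.~2.1 and Par.~3.1. Furthermore, we have $\phi(x) = x^3$, $\phi(y) = x^3 * y$, $\phi'(x) = x$, and $\phi'(y) = x^2 * y$, as well as
\[\Delta(x) = \tfrac{1}{2}(x \ot x + x \ot x^3 + x^3 \ot x - x^3 \ot x^3) \qquad \qquad \Delta(y) = y \ot y\]
Since $\frac{1}{4} \sum_{h \in G} \theta(g,h) h$ acts as the projection onto~$A_g$, the coaction is $\delta(a) = \frac{1}{4} \sum_{g,h \in G} \theta(g,h) \, g \ot h.a$. So $A$ is precisely the first example of~\cite{KS1} if $\nu = 1$, and the second one if $\nu = 2$. We also recover the Wedderburn decompositions found there:

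\begin{prop}
If $\nu = 1$, then $A$ is commutative, and $A \cong K^8$ if $K$ contains a primitive eighth root of unity. If $\nu = 2$, then $A \cong K^4 \oplus M(2 \times 2, K)$.
\end{prop}
\begin{pf}
Both ideals $e_i A$ have dimension~$4$, and $x^2$ acts on $e_i A$ by~$(-1)^i$. For $\nu = 1$, the relations therefore show that $e_0 A \cong K[\Z_2 \times \Z_2]$ and $e_1 A \cong K[Y]/(Y^4 + \zeta^2)$, and the roots of $Y^4 + \zeta^2$ are four distinct eighth roots of unity. For $\nu = 2$, they show that $e_0 A \cong K[Y]/(Y^4 - 1)$ and that $e_1 A$ is the quaternion algebra $(-1,\zeta)_K$, which splits because $-1 = \iota^2$.
\qed
\end{pf}

\subsection[The origin of the formulas]{} \label{Origin}
The following remarks, which are not needed for the proof, indicate where Definition~\ref{Module} comes from. If $K$ contains a primitive eighth root of unity, $L$~is the algebra of functions on the set of eighth roots of unity. This set is a dihedral group under the law that sends $(\alpha, \beta)$ to $\alpha\beta$ if $\alpha^4 = 1$, and to $\alpha\beta^{-1}$ if $\alpha^4 = -1$. The corresponding coproduct on~$L$ is determined by $D(t) = e_0 t \ot t + e_1 t \ot t^{-1}$. Define $J(a \ot b) := a \ot \phi^p(b)$ if $a$ has parity~$p$. For $\nu = 2$ and $\zeta = 1$, our product is $\mu_L \circ J$ and our coproduct is $J \circ D$, so that $A$ is a cocycle twist of the dual group ring of the dihedral group. Passing to $\nu = 1$ replaces $a * b$ by $a * \phi^m(b)$, which is a graded twist. The factor~$\zeta^{imn}$ in the product balances the factor~$\zeta^{2pq}$ in the quasisymmetry.

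\section{Cores} \label{Sec:Cores}
\subsection[The definition of the core]{} \label{CoreDef}
In this section, $K$ is algebraically closed of characteristic zero. This is the setting in which cores are defined; our arguments do not use the additional assumption. Let $\eta$ be a group-like element in a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$. The group-like elements form a basis, and we say that one of them occurs in a vector if its coefficient is nonzero. The following is the definition in~\cite{KS1}, Par.~4.1 and Par.~4.2, which dualizes~\cite{SoTriv}, Def.~3.8.

\begin{defn}
Choose a group-like element~$\eta'$ that occurs in~$S(\eta)$. The core of~$\eta$ is the span of the group-like elements that occur in the product of~$\eta$ and~$\eta'$.
\end{defn}

The core does not depend on~$\eta'$, as we will see directly in our case. It is regarded as a Yetter-Drinfel'd Hopf algebra over the group ring of the index group $G_\eta := Q_\eta^\perp/(T_\eta \cap Q_\eta^\perp)$. Here $T_\eta$ is the stabilizer of~$\eta$ in~$G$. The group $Q_\eta$ is the stabilizer of~$\eta$ in the character group, where a character~$\gamma$ acts on the component belonging to~$g$ by~$\gamma(g)$, and $Q_\eta^\perp \subset G$ is the common kernel of the characters in~$Q_\eta$.

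\subsection[The cores in the examples]{} \label{Main}
We can now prove the result of~\cite{KS1}.
\begin{thm}
Let $\nu \in \{1,2\}$, let $\zeta$ be any fourth root of unity, and let $A$ be as in Definition~\ref{Module}.
\begin{enumerate}
\item
$A$ is an eight-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over $K[\Z_2 \times \Z_2]$. It is commutative for $\nu = 1$ and noncommutative for $\nu = 2$. It is neither trivial nor an ordinary Hopf algebra.

\item
Each of the group-like elements $t$, $t^3$, $t^5$, and~$t^7$ has index group~$G$ and core $C = K[P] \cong K[\Z_2 \times \Z_2]$. The other group-like elements have core~$K1$.

\item
$C$ is trivial, but neither the action nor the coaction on~$C$ is trivial. In particular, the core of~$t$ is not completely trivial.
\end{enumerate}
\end{thm}
\begin{pf}
(1) We begin with the second assertion. The elements of~$P$ are their own inverses, so their core is~$K1$. Let $\eta$ be a monomial of degree~$1$. As $S(\eta)$ has degree~$1$, every admissible~$\eta'$ is also a monomial of degree~$1$. By Equation~(\ref{OddProd}), we have
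\[\eta * \eta' = e_0 c + \zeta e_1 c' \qquad \text{with} \qquad \{c, c'\} = \{\eta \eta', \eta \eta'^{-1}\}\]
These two monomials of degree~$0$ differ by the factor $\eta'^2 \in \{x, zx\}$, so that one of them lies in $\{1,z\}$ and the other one in $\{x, zx\}$. There are therefore $i \in \{0,1\}$ and nonzero scalars~$\lambda$ and~$\mu$ with
\[\eta * \eta' = \lambda e_i + \mu e_{1-i} \omega
= \frac{\lambda}{2} \big(1 + (-1)^i z\big) + \frac{\mu}{2} \big(\omega - (-1)^i z \omega\big)\]
Exactly the four elements of~$P$ occur, so the core of~$\eta$ is~$C$. The group~$G$ acts freely on the monomials of degree~$1$, and the character $\theta(h, \cdot)$ acts on~$A$ in the same way as~$h$. Hence $T_\eta$ and~$Q_\eta$ are trivial, and $G_\eta = G$.

(2) All elements of~$C$ have parity~$0$, so $C$ is trivial by Lemma~\ref{Quasisym}. On the other hand, $g_2.\omega = z\omega \neq \omega$. Moreover, $e_1 x$ is fixed by~$\phi'$ and changes its sign under~$\phi$, which means that $\delta(e_1 x) = g_3 \ot e_1 x$. This proves the third assertion.

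(3) The first two statements of the first assertion follow from Proposition~\ref{Groupl} and Proposition~\ref{Pres}. By Lemma~\ref{Quasisym}, we have
\[\sigma(e_1 t \ot e_0 t) = e_0 t^{-1} \ot e_1 t \neq e_0 t \ot e_1 t\]
so $A$ is not trivial. Finally, the formula in the first step shows that the square $t * t$ of the group-like element~$t$ is not group-like, which cannot happen in an ordinary Hopf algebra.
\qed
\end{pf}

The theorem is consistent with the conjecture in~\cite{KS1}, Par.~4.4 that every core is trivial, which we do not address here.

\end{document}
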